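\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\X{\mathbb X}
\def\EE{\mathbb E}
\def\GL{\mathrm{GL}}
\def\GU{\mathrm{GU}}
\def\Ind{\operatorname{Ind}}
\def\Res{\operatorname{Res}}
\def\Hom{\operatorname{Hom}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\sgn{\operatorname{sgn}}
\def\one{\mathbf 1}
\def\pp{\mathsf p}
\def\bl{\boldsymbol\lambda}
\def\calS{\mathcal S}
\def\calG{\mathcal G}
\def\calY{\mathcal Y}
\def\calO{\mathcal O}
\def\eps{\varepsilon}

\begin{document}
\title[Fourier sampling on finite unitary groups]{Quantum Fourier sampling on finite unitary groups in polynomial time}
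\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct quantum circuits of size polynomial in $n$, $\log q$ and $\log(1/\eps)$ that measure the isotypic decomposition of a representation of the finite unitary group $\GU_n(q)$. This solves the weak Fourier sampling problem for these groups, for every prime power $q$ and every input state. We realize twisted gamma factors as eigenvalues of intertwining operators and decode them with Bessel functions of general linear groups. The intertwining operators are implemented by a recursion of logarithmic depth. A branching rule then separates the characters within a Lusztig series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantum Fourier transforms on non-abelian groups are usually built along a tower of subgroups. The model case is
\[
\mathfrak S_1\subset\mathfrak S_2\subset\cdots\subset\mathfrak S_n .
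\]
The indices are at most $n$, so a circuit can visit the cosets one at a time. Beals \cite{Bea97} obtained a transform of polynomial size in this way.

Many applications use only one part of the transform. Let $\one_\pi\in\C\Gamma$ be the central idempotent of an irreducible representation $\pi$ of a finite group $\Gamma$. The projective measurement $\{\one_\pi\}$, with the name of $\pi$ as its outcome, is called \emph{weak Fourier sampling}. It underlies generalized phase estimation \cite{Har05} and the quantum complexity theory of multiplicities \cite{BCG24}.

For finite classical groups the indices in the natural towers are exponential in the number of qubits. Childs and van Dam \cite{CvD10} list these groups among the main families with no known efficient transform. The closest earlier results are the following.
\begin{itemize}
\item Moore, Rockmore and Russell \cite{MRR06} gave circuits of size $q^{O(n)}$ for the classical groups, including the unitary groups.
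\item Bruinsma, Posta, Stokvis, Grinko and Ozols \cite{BPS26} gave circuits of size polynomial in $\log q$ for $\GL_2(q)$.
\item Efficient transforms for compact Lie groups were constructed in \cite{QFT26}, using resets along root subgroups.
\item Van Dam and Seroussi \cite{vDS02} showed how to apply a Gauss sum as a phase.
\end{itemize}

In this paper we solve weak Fourier sampling for the groups $G_n=\GU_n(q)\subset\GL_n(q^2)$. Their irreducible representations $\pi$ are labelled by partition-valued functions $\bl_\pi$; see \S\ref{ss:char}.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro1}
For every $n$, every prime power $q$ and every $\eps>0$, there is a quantum circuit of size $\mathrm{poly}(n,\log q,\log(1/\eps))$ that implements
\[
v\longmapsto\sum_{\pi}\one_\pi v\otimes|\bl_\pi\rangle\qquad(v\in\C G_n)
\]
with error at most $\eps$ in operator norm. The same holds in any unitary representation, if a controlled action of $G_n$ counts as one gate.
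\end{theorem}

We do not obtain the full Fourier transform, which also requires a basis of each irreducible representation. We do not treat symplectic or orthogonal groups.

The proof turns a converse theorem into an algorithm. A generic representation of a general linear group is determined by its gamma factors twisted by cuspidal representations $\nu$ of smaller general linear groups \cite{Nie14}. We show that access to these factors in superposition allows the representation to be found efficiently. We then realize the gamma factors of a representation of $G_n$ as eigenvalues of intertwining operators. On Whittaker vectors we use a Rankin--Selberg construction; compare \cite{LZ22}. On arbitrary vectors we use a finite analogue of the generalized doubling method \cite{CFGK19,Cai21}. Doubling over finite fields with twists by characters is studied in \cite{YZ25,GZ26}. A different family of central elements indexed by cuspidal representations separates characters of classical groups in \cite{HLS26}, and we borrow the word \emph{color} from there.

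We need twists whose degree is comparable to $n$. The main difficulty is to implement the corresponding operators.

\begin{theorem}[Theorem \ref{thm:Y}]\label{intro2}
Let $\nu$ be a cuspidal representation of $\GL_k(q^2)$ that is not isomorphic to its conjugate dual $\nu^*$, and suppose that $q^k$ exceeds an absolute constant. Up to a phase, the unitary intertwining operator between the representations of $G_{2k}$ induced from $\nu$ and from $\nu^*$ has a circuit of size $\mathrm{poly}(k,\log q,\log(1/\eps))$.
\end{theorem}

The operator of degree $k$ can be applied once a typical generic representation of $G_{2k+1}$ can be identified. Twists of degree at most $k/2$ suffice for this, because a positive proportion of the permutations of $2k$ letters have no longer cycle. Errors do not accumulate in the resulting recursion, since the space of intertwiners is one-dimensional.

The article is organized as follows. Section \ref{sec:pre} collects the required facts on characters, Gauss sums and circuits. Section \ref{sec:GL} contains the decoding algorithm. In Section \ref{sec:eig} we compute the eigenvalues of the intertwining operators, and in Section \ref{sec:Y} we implement these operators. Section \ref{sec:main} proves Theorem \ref{intro1}.

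\section{Characters, Gauss sums and circuits}\label{sec:pre}

Put $F=\mathbb F_q$, $E=\mathbb F_{q^2}$ and $Q=q^2$, and let $p$ be the characteristic. For a finite extension $K$ of $F$, let $K_d$ be its extension of degree $d$. Fix a nontrivial additive character $\psi$ of $F$, and extend it to \'etale $F$-algebras by the trace. Let $\calO=\overline{\mathbb Z}[1/p]$.

\subsection{Characters}\label{ss:char}
Let $\X=\varinjlim\Hom(F_d^\times,\C^\times)$, the limit being taken along the norm maps, and put $\alpha^*=\alpha^{-q}$. A \emph{$K$-orbit} is an orbit of $\alpha\mapsto\alpha^{|K|}$ on $\X$, and a \emph{$*$-orbit} is an orbit of $\alpha\mapsto\alpha^*$. We recall the following facts from \cite{Gre55,DL76,LS77,Kaw85,TV07}.

The irreducible representations $\pi$ of $\GL_n(K)$, respectively $G_n$, are labelled by the functions $\bl=\bl_\pi$ from $\X$ to partitions that have total size $n$ and are constant on $K$-orbits, respectively $*$-orbits. The trivial representation has $\bl(1)=(n)$. The \emph{support} $s(\pi)$ is the multiset containing $\alpha$ with multiplicity $|\bl(\alpha)|$. It records the Lusztig series of $\pi$. Supports add under parabolic induction in general linear groups. A representation of a Levi factor $\GL_k(E)$ of $G_n$ with support $s$ contributes $s+s^*$.

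Maximal tori $T$ correspond to cycle types in $\mathfrak S_n$. In $\GL_n(K)$, a character $\theta$ of $T=\prod K_{d_i}^\times$ has support
\[
s(\theta)=\{\theta_i^{|K|^j}:0\le j<d_i\}.
\]
Its restriction to $K^\times$ depends only on $s=s(\theta)$ and is denoted by $\omega_s$. In $G_n$ we have $T=\{x\in A^\times:xx^\dagger=1\}$ for an \'etale $E$-algebra $A$ of dimension $n$, and $s(\theta)$ is the support of the character $x\mapsto\theta(x/x^\dagger)$ of $A^\times$. A cycle of length $d$ gives a cyclic factor of order $q^d-(-1)^d$. The central character of $\pi$ satisfies
\begin{equation}\label{eq:central}
\omega_{s(\pi)}(z)=\omega_\pi(z/\bar z)\qquad(z\in E^\times).
\end{equation}

All constituents of the Deligne--Lusztig character $R_T\theta$ have support $s(\theta)$. Exactly one representation with this support is generic. Its multiplicity in $R_T\theta$ is a sign depending only on $T$. If $U$ is the upper unitriangular subgroup and $w$ is a unit Whittaker vector of a generic $\pi$, the Bessel function is
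\begin{equation}\label{eq:bessel}
J_\pi(g)=\langle gw,w\rangle=|U|^{-1}\sum_{u\in U}\bar\psi(u)\chi_\pi(gu).
\end{equation}
Here $\chi_\pi$ may be replaced by $\pm R_T\theta$. We identify generic representations with their supports. Then $\pp(\pi)=\dim\pi/|G|_{p'}$ is a probability measure on supports. It is the law of $s(\theta)$ when $T$ has the type of a uniformly random permutation and $\theta$ is a uniformly random character of $T$.

The characteristic map uses one alphabet for each orbit $O$. It sends $R_T\theta$ to $\prod_ip_{d_i/|O_i|}(O_i)$, where $O_i$ is the orbit given by the $i$-th factor, and $\chi_\pi$ to $\pm\prod_Os_{\bl(O)}(O)$. The Green polynomials of $G_n$ are obtained from those of $\GL_n(F)$ by $q\mapsto-q$. For $G_n$ we have
\begin{equation}\label{eq:degree}
\dim\pi=|G_n|_{p'}\prod_O q^{|O|\,n(\bl(O))}\prod_h\big|(-q)^{|O|h}-1\big|^{-1},
\end{equation}
where $h$ runs over the hook lengths of $\bl(O)$. For $G_n$ and for $\GL_n(F)$, triangularity of the Kostka--Foulkes matrix gives
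\begin{equation}\label{eq:unip}
\chi_\pi(u_\lambda)=\pm q^{n(\lambda)},\qquad\lambda=\textstyle\sum_\alpha\bl(\alpha),
\end{equation}
where partitions are added row by row and $u_\lambda$ is unipotent of Jordan type $\lambda$.

\begin{definition}
A \emph{color} of degree $k$ is an $E$-orbit $\nu$ of size $k$ with $\nu^*\ne\nu$. We also write $\nu$ for the corresponding cuspidal representation of $\GL_k(E)$.
\end{definition}

\subsection{Gauss sums}
For multisets $s,s'$ that are sums of $K$-orbits, put
\[
\gamma_K(s,s')=\prod\Big(-|K_d|^{-1/2}\sum_{x\in K_d^\times}\xi(x)\psi(x)\Big).
\]
The product runs over the $K$-orbits in the multiset $\{\beta/\alpha:\alpha\in s,\ \beta\in s'\}$, with $\xi$ an element of the orbit and $d$ its size. We write $\gamma=\gamma_E$, and we allow representations in place of their supports.

This function is multiplicative in each argument. It has modulus at most $1$, with equality if $s$ and $s'$ are disjoint. The Hasse--Davenport relation gives $\gamma_{K_m}=\gamma_K^m$, and $\gamma_K(s,\nu)=\gamma_{K_k}(s,\beta)$ if $\beta$ lies in a $K$-orbit $\nu$ of size $k$.

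Let $\Pi$ and $\eta$ be generic irreducible representations of $\GL_n(K)$ and $\GL_k(K)$ with disjoint supports, where $k<n$. By \cite{SZ23,Zlg23},
\begin{equation}\label{eq:RS}
\sum_{g\in\GL_k/U_k}J_\Pi\begin{pmatrix}0&I_{n-k}\\g&0\end{pmatrix}\overline{J_\eta(g)}
=(-1)^{nk}\omega_\eta(-1)^{n-1}|K|^{-k(n-k-1)/2}\gamma_K(\Pi,\eta).
\end{equation}
If $s\ne s'$ both have size $n$, then the average over the characters $\beta$ of $K^\times$ satisfies
\begin{equation}\label{eq:katz}
\big|\EE_\beta\,\gamma_K(s,\beta)\overline{\gamma_K(s',\beta)}\big|\le3n|K|^{-1/2}.
\end{equation}
Indeed, cancelling the common part of $s$ and $s'$ affects at most $n$ terms. If $a$ elements remain on each side, the average becomes $\pm|K|^{-a}$ times a hypergeometric sum over a torus of dimension $2a-1$. Its cohomology lies in the middle degree and has dimension at most $a$ by \cite[Theorem 8.4.2]{Kat90}. This statement is geometric, so it holds for non-split tori. Deligne's bound on the weights gives \eqref{eq:katz}.

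\subsection{Circuits}\label{ss:circ}
A circuit is \emph{efficient} if its size is polynomial in the logarithms of the orders of the groups and fields involved. Fields come with compatible embeddings and with generators of their multiplicative groups. These data can be found in quantum polynomial time \cite{Shor97}. Given them, all our circuits are constructed in classical polynomial time.

A circuit \emph{implements} the operator obtained by preparing and postselecting its ancillas in $|0\rangle$. Products, adjoints, complex conjugates and averages of implemented operators can be implemented. For an isometry the postselection succeeds with certainty.

We freely use linear algebra, Bruhat normal forms, factorization of polynomials, discrete logarithms and abelian Fourier transforms. We can also multiply $|s,s'\rangle$ by $\gamma_K(s,s')$ for disjoint $s,s'$: prepare a multiplicative character as a state, apply the additive Fourier transform, and unprepare the inverse character \cite{vDS02}. These operations have error $2^{-h}$ at a cost polynomial in $h$. We suppress errors of this kind throughout.

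A \emph{$\Gamma$-circuit} acts on a unitary representation $V$ of $\Gamma$ only through the gate $|g\rangle\otimes v\mapsto|g\rangle\otimes gv$ and its inverse. We use three standard principles.
\begin{enumerate}
\item[(Q1)] Suppose a circuit implements $cy$, where $y$ is a partial isometry and $|c|\ge\rho$. Then $O(\rho^{-1}\log(1/\eps))$ uses of it and of its inverse implement $c'y$ with $|c'|\ge1-\eps$. The procedure does not depend on $c$ or $y$ \cite{GSLW19}.
\item[(Q2)] An operator on $V$ implemented by a $\Gamma$-circuit is given by an element of $\C\Gamma$ independent of $V$. Conversely, the isometry
\[
v\mapsto|\Gamma|^{-1/2}\sum_g|g\rangle\otimes g^{-1}v
\]
intertwines the action on $V$ with left translation on the first factor. So left multiplication by $a$ on $\C\Gamma$ yields the action of $a$ on $V$. From one $\pi$-isotypic vector, this map also produces any number of $\pi$-isotypic registers $\C\Gamma$. We call them \emph{copies}.
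\item[(Q3)] Suppose a $\Gamma$-circuit outputs $f(\pi)$ with probability at least $2/3$ on every $\pi$-isotypic vector. Take a majority vote, record the result, and reverse the computation. This implements $v\mapsto\sum_\pi\one_\pi v\otimes|f(\pi)\rangle$ with exponentially small error in operator norm, because the errors for different $\pi$ are orthogonal.
\end{enumerate}

\section{From gamma factors to supports}\label{sec:GL}

In this section all general linear groups are over an extension $K$ of $F$.

\subsection{Mirabolic subgroups}
Let $N_{k,t}\subset\GL_{kt}$ be the block upper unitriangular group with $k$ blocks of size $t$, and put $\psi(u)=\psi(\sum_i\tr u_{i,i+1})$. Let $P_{k,t}$ be the group of matrices with last block row $(0,\dots,0,I_t)$, and let $\tau_{k,t}=\Ind_{N_{k,t}}^{P_{k,t}}\psi$. For $t=1$ we write $U_k$, $P_k$ and $\tau_k$.

\begin{lemma}\label{lem:mir}
For a unitary representation $V$ of $P_{k,t}$, the map
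\[
\tau_{k,t}\otimes V^{N_{k,t},\psi}\to V,\qquad x\otimes w\mapsto xw,
\]
is an isometry. It is implemented by an efficient $P_{k,t}$-circuit.
\end{lemma}
\begin{proof}
We describe the adjoint. For $k\ge2$ we have $P_{k,t}=\GL_{(k-1)t}\ltimes A$ with $A$ abelian. Compute the character of $A$ into a new register, and reject unless it has rank $t$. The characters of rank $t$ form a single orbit, and the stabilizer of $\psi|_A$ is $P_{k-1,t}\ltimes A$. Apply a coset representative that moves the character to $\psi|_A$, and continue with $P_{k-1,t}$. The recorded representatives parametrize $P_{k,t}/N_{k,t}$.
\end{proof}

We call this map \emph{insertion} and its adjoint \emph{extraction}, and we write $\phi\otimes w$ also for the inserted vector.

For $k\le r$, let $u(x)\in P_{r+1}$ be the unipotent matrix with the block $x$ in rows $1,\dots,k$ and columns $k+2,\dots,r+1$. Let $\bar u(x)$ have the block $x$ in rows $k+1,\dots,r$ and columns $1,\dots,k$.

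\begin{lemma}\label{lem:uniq}
Let $V$ be a representation of $P_{r+1}$, and let $\eta$ be a generic irreducible representation of $\GL_k$. Assume, for $1\le i\le k$, that no $\GL_i$-constituent of the Jacquet module of $V$ of type $(i,r+1-i)$ has support contained in $s(\eta)$. Consider the $\eta$-isotypic Whittaker vectors for $U_k\times U_{r+1-k}$. Those fixed by all $u(x)$ form a space of dimension $\dim V^{U_{r+1},\psi}$, and so do those fixed by all $\bar u(x)$.
\end{lemma}
\begin{proof}
This is the argument of \cite{JPSS83}. We use the Bernstein--Zelevinsky functors \cite{Zel81}. The $u(x)$-fixed Whittaker vectors for $U_{r+1-k}$ form the representation $(\Phi^-)^{r-k}V$ of $P_{k+1}$. An irreducible constituent other than $\tau_{k+1}$ restricts to a representation of $\GL_k$ parabolically induced from a constituent of one of the above Jacquet modules and a Gelfand--Graev representation. So it does not contain $\eta$, whereas $\tau_{k+1}$ contains $\eta$ once.

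For the second space, exchange column $j+1$ of $u(x)$ with row $j$ of $\bar u(x)$, successively for $j=k+1,\dots,r$. Their commutator is the entry $(j,j+1)$, on which $\psi$ is nontrivial. By the Stone--von Neumann theorem each exchange is a $\GL_k$-isomorphism.
\end{proof}

\subsection{Measuring supports}
For generic $\eta$, let $b_\eta$ be the unit vector of the group algebra positively proportional to $\sum_g\overline{J_\eta(g)}g$.

\begin{definition}
A support is \emph{$D$-regular} if it has no repeated element, it has at most eight $K$-orbits of each size, and each size $d$ that occurs satisfies $|K|^d\ge D$.
\end{definition}

\begin{lemma}\label{lem:GL}
For every sufficiently large constant $D$, efficient circuits perform the following tasks.
\begin{enumerate}
\item Given an $\eta$-isotypic vector for $\GL_M$, output $s(\eta)$ if it is $D$-regular, and reject otherwise.
\item If $|K|\ge DM^{4M}$, output $s(\eta)$ for every generic $\eta$.
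\item Given an orbit $\nu$ of size $M$ with $|K|^M\ge D$, prepare $b_\nu$ tensored with an auxiliary state.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a copy of the input, multiply it on both sides by random group elements, and extract $\tau_M$ on both sides. This fails unless $\eta$ is generic. Otherwise it leaves $b_\eta$ with probability $\sigma^2$, where $\sigma=\dim\tau_M/\dim\eta$. Comparing $\eta$ with the representation induced from its cuspidal support gives $\sigma\ge\prod(1-|K|^{-d})$, the product running over the orbits in $s(\eta)$. So $\sigma=1-O(1/D)$ if $s(\eta)$ is $D$-regular, and also in case (2).

Insert a maximally entangled state in place of the two extracted registers. The result is proportional to $\sum_{x\in P_M}xb_\eta x^{-1}$, hence to the projection of $\eta$ onto $\tau_M$. Its overlap with the unit vector $\bar\chi_\eta$ is $\sqrt\sigma$.

Next reject all $g$ that are not regular semisimple. Compute the standard torus $T$ conjugate to the centralizer of $g$. Prepare the uniform superposition of the $x$ with $t=x^{-1}gx\in T$, and replace $g$ by $t$. Project $x$ onto the uniform state. Then measure a character $\theta^{-1}$ of $T$, and output $s(\theta)$.

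Before the measurement, a function $h$ has become the restriction of its class average to the regular parts of the tori, in the space with squared norm $\sum_T|W(T)|^{-1}\EE_{t\in T}|\cdot|^2$. Put $f_T=\sum_\theta\langle\chi_\eta,R_T\theta\rangle\theta$. Since $\chi_\eta$ is uniform, $(f_T)$ is a unit vector. It involves only characters with support $s(\eta)$, and it agrees with $\chi_\eta$ at regular elements. Let $\delta$ be its squared norm on the non-regular elements.

In case (2), $f_T$ involves at most $M!$ characters, so $|f_T|^2\le M!\,\EE|f_T|^2$. The non-regular elements have density $O(M^2|K|^{-1/2})$. Hence $\delta=O(D^{-1/2})$.

If $s(\eta)$ is $D$-regular, only one torus occurs. Write it as $\prod_dT_d$, where $T_d$ is a power of $K_d^\times$. Then $f_T$ is a product of functions on the $T_d$, each involving at most $(8d)^8$ characters. An element is regular if each component is, and the non-regular elements of $T_d$ have density $O(|K|^{-d/2})$. So $\delta=O(\sum d^8|K|^{-d/2})=O(D^{-1/3})$. In both cases the output is $s(\eta)$ with probability at least $0.99$.

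Now let $s(\eta')$ be $D$-regular, with $\eta'\ne\eta$. The characters with this support form a single $W(T)$-orbit. So the amplitude of this outcome is the inner product of the state with the restriction of $\bar\chi_{\eta'}$ to the regular semisimple set. The state is orthogonal to $\bar\chi_{\eta'}$, so the outcome has probability $O(D^{-1/3})$. Repeat, and keep only an answer obtained in more than half of the runs. This proves (1) and (2).

For (3), apply the adjoint of the torus step to $\sum_{\beta\in\nu}\bar\beta$. This gives the restriction of $\pm\bar\chi_\nu$ to the regular semisimple set. Project onto the $\nu$-isotypic part by (1), extract on both sides, and apply (Q1).
\end{proof}

\subsection{Decoding gamma factors}

\begin{proposition}\label{prop:decode}
Let $s$ be an unknown support of size $M+1$. Let $\calS$ be an efficiently recognizable set of supports of size $M$ disjoint from $s$. Assume that $s$ and the members of $\calS$ are covered by Lemma \ref{lem:GL}(1) or (2). There is an efficient circuit that uses each of the oracles
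\[
|z\rangle\mapsto\omega_s(z)|z\rangle,\qquad|\eta\rangle\mapsto\gamma_K(s,\eta)|\eta\rangle\quad(\eta\in\calS),
\]
or its inverse, once, and outputs $s$ with probability at least $\pp(\calS)^2/2$.
\end{proposition}
\begin{proof}
Let $\Pi$ be generic with support $s$. Let $u$ run over the first row subgroup of $U_{M+1}$ and $u'$ over its last column subgroup. The elements
\[
zu\begin{pmatrix}0&1\\g&0\end{pmatrix}u'\qquad(z\in K^\times,\ g\in\GL_M)
\]
are distinct. Define an isometry $\mathcal E\colon\C\GL_M\to\C\GL_{M+1}$ by sending $g$ to their normalized sum with coefficients $\overline{\omega_s(z)\psi(u)\psi(u')}$. We have $\|J_\eta\|^2=|\GL_M|/\dim\eta$, and similarly for $\Pi$. So \eqref{eq:RS} gives
\[
\langle b_\Pi,\mathcal Eb_\eta\rangle=c\,\sqrt{\pp(\eta)}\,\omega_\eta(-1)^M\,\overline{\gamma_K(s,\eta)},\qquad c^2=(|K|-1)|K|^M\pp(\Pi).
\]
Since $\dim\Pi\ge\dim\tau_{M+1}$, we have $\pp(\Pi)\ge|K|^{-M-1}$, and thus $c^2\ge1/2$.

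Prepare $|U_M|^{-1/2}\sum_u\bar\psi(u)u=\sum_\eta\sqrt{\pp(\eta)}\,b_\eta$. Compute $s(\eta)$ and reject unless it lies in $\calS$. Apply the phase $\omega_\eta(-1)^M\overline{\gamma_K(s,\eta)}$, uncompute $s(\eta)$, and apply $\mathcal E$. The result has overlap $c\,\pp(\calS)$ with $b_\Pi$. Now apply Lemma \ref{lem:GL}.
\end{proof}

\begin{lemma}\label{lem:test}
Let $s$ be an unknown sum of $E_k$-orbits of total size $n$. Suppose we can apply the controlled phase $\gamma_{E_k}(s,\beta)$ for every $\beta\notin s$ lying in a color of degree $k$. If $nq^{-k}$ is sufficiently small, then $O(\log(1/\eps))$ uses decide whether a given $s'$ equals $s$, with error probability $\eps$.
\end{lemma}
\begin{proof}
All but a fraction $O(nq^{-k})$ of the characters $\beta$ of $E_k^\times$ lie in a color of degree $k$ disjoint from $s+s'$. For a random such $\beta$, run the Hadamard test on $\gamma_{E_k}(s,\beta)\overline{\gamma_{E_k}(s',\beta)}$. The mean is $1$ if $s=s'$. Otherwise it is $O(nq^{-k})$ by \eqref{eq:katz}.
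\end{proof}

\section{Eigenvalues of intertwining operators}\label{sec:eig}

We compute each eigenvalue after a field extension that splits the unitary group, and then descend.

\subsection{Trace sequences}
A \emph{trace sequence} is a sequence $a_m=\sum_in_i\alpha_i^m$ $(m\ge1)$, with finitely many distinct $\alpha_i\in\C^\times$ and nonzero integers $n_i$. Trace sequences form a ring stable under complex conjugation.

\begin{lemma}\label{lem:trace}
Let $a$ be a trace sequence with $|a_m|\le1$ for all $m$. If $a_m$ does not tend to $0$, then $|a_m|\to1$. If $|a_m|=1$ for all $m$, then $a_m=\pm\alpha^m$ for a fixed sign and a fixed $\alpha$.
\end{lemma}
\begin{proof}
Boundedness forces $|\alpha_i|\le1$. The Ces\`aro mean of $|a_m|^2$ is $\sum_{|\alpha_i|=1}n_i^2$, so this sum is $0$ or $1$. This proves the first claim. For the second, let $\varrho=\min|\alpha_i|$. The coefficient of $\varrho^{2m}$ in $a_m\bar a_m$ is $\sum_{|\alpha_i|=\varrho}n_i^2>0$. Hence $\varrho=1$.
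\end{proof}

We may replace $E/F$ by $E\otimes F_m/F_m$ in the constructions below. For even $m$, the group $G_n$ becomes $\GL_n(F_m)$ and $\GL_k(E)$ becomes $\GL_k(F_m)^2$. A label over $F$ defines a representation for every $m$. In particular a color $\nu$ defines a generic representation, whose two components have supports $\nu$ and $\nu^q$ when $m$ is even. We call a support \emph{disjoint} if it avoids $\nu\cup\nu^*$. A subscript $m$ indicates an object formed over $F_m$.

For every $q$, Deligne--Lusztig characters are trace functions of induced character sheaves \cite{Lus90,Sho95}; see \cite[\S5.2]{LL19}. Together with \cite{LS77}, this gives two facts for our groups.
\begin{enumerate}
\item[(G1)] For each label there is an $\ell$-adic complex whose trace function over every $F_m$ is the corresponding character, times a scalar of modulus $1$.
\item[(G2)] For each maximal torus $T$ there is a complex on $G\times T$ whose trace functions $\mathcal N_m$ are integer-valued and satisfy $R_T\theta(g)=\sum_t\mathcal N_m(g,t)\theta(t)$ for all characters $\theta$ of $T(F_m)$.
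\end{enumerate}
By Grothendieck's trace formula, summing a product of trace functions over the $F_m$-points of a variety gives a trace sequence.

\subsection{Whittaker vectors}\label{ss:whit}
Use the antidiagonal Hermitian form. Let $N_k$ be the unipotent radical of the Siegel parabolic subgroup of $G_{2k}$, whose Levi factor is $\GL_k(E)$. Write $e_N$ for the averaging idempotent of a group $N$, and $e_\psi$ for the idempotent of $(U_k,\psi)$. Choose a signed block swap $\dot w\in G_{2k}$ such that the induced automorphism $\iota$ of $\GL_k(E)$ preserves $(U_k,\psi)$. For a color $\nu$ of degree $k$, put
\[
e_\nu=e_{N_k}e_\psi\one_\nu,\qquad y_\nu=q^{k^2/2}e_{N_k}\dot w\,e_\nu .
\]
Since $\nu$ and $\nu^*$ are disjoint, the Mackey formula shows that $\C G_{2k}e_\nu$ is irreducible and that
\begin{equation}\label{eq:onedim}
e_{\nu^*}\C G_{2k}\,e_\nu=\C y_\nu .
\end{equation}
Comparing coefficients of the identity gives $y_\nu^*y_\nu=e_\nu$.

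Let $n=2r+1$ with $r\ge k$. Embed $G_{2k}$ in $G_n$ on the first and last $k$ coordinates, and use the generic character $\psi(u_{12}+\dots+u_{r,r+1})$ of $U$. The subgroup generated by $U$ and $\GL_r(E)$ maps onto $P_{r+1}$ with kernel $N_r$. So $P_{r+1}$ acts on the $N_r$-fixed vectors of any representation, and these include its Whittaker vectors. Let $\phi_\nu\in\tau_{r+1}$ be the normalization of $\sum_x\bar u(x)\one_\nu$ applied to the standard generator of $\tau_{r+1}$.

\begin{theorem}\label{thm:whit}
Let $w$ be a Whittaker vector in an irreducible representation $\mu$ of $G_n$ with disjoint support. Then
\[
y_\nu(\phi_\nu\otimes w)=C_\nu\,\omega_\mu(-1)^k\,\gamma(\mu,\nu)\;\phi_{\nu^*}\otimes w,
\]
where $|C_\nu|=1$ and $C_\nu$ does not depend on $\mu$.
\end{theorem}
\begin{proof}
For any generic $\mu$ and unit Whittaker vector $w$, put $c(\mu)=\langle y_\nu(\phi_\nu\otimes w),\phi_{\nu^*}\otimes w\rangle$. Then $|c(\mu)|\le1$.

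\smallskip\noindent\textbf{Step 1: modulus and an explicit formula.}
Let $N'$ be the unipotent radical of the stabilizer in $G_{2r}$ of the span of the basis vectors $k+1,\dots,r$. It is generated by the $\bar u(x)$ and $N'\cap N_r$, and $N_r=N_k(N'\cap N_r)$. Let $G_{n-2k}$ act on the middle coordinates.

The vector $\phi_\nu\otimes w$ is fixed by $N'$ and by $e_\nu$, and it is a Whittaker vector for $G_{n-2k}$. The group $G_{2k}$ normalizes $N'$ and centralizes $G_{n-2k}$. So $y_\nu(\phi_\nu\otimes w)$ is a unit vector with the same properties for $\nu^*$. The Jacquet modules of the $P_{r+1}$-module $\mu^{N_r}$ lie in Jacquet modules of $\mu$. If $s(\mu)$ is disjoint, Lemma \ref{lem:uniq} therefore shows that this vector is a multiple of $\phi_{\nu^*}\otimes w$, and $|c(\mu)|=1$. The argument holds over every $F_m$; for even $m$, apply Lemma \ref{lem:uniq} to each factor.

The conjugates of $\bar u(x)$ by $\dot w^{\pm1}$ lie in $N_r$. So all terms of the two sums over $x$ in $c(\mu)$ are equal, and
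\begin{equation}\label{eq:c}
c(\mu)=q^{k^2/2+2k(r-k)}\sum_{g\in\GL_k(E)/U_k}\overline{J_\nu(g)}\,J_\mu(\dot wg).
\end{equation}

\noindent\textbf{Step 2: the split case.}
Let $m$ be even and $K=F_m$. Let $\Pi$ be a generic representation of $\GL_n(K)$ with disjoint support. In this step $\doteq$ denotes equality up to a factor independent of $\Pi$. After conjugating by a diagonal sign matrix, the generic character is the standard one. Since $\dot w$ exchanges the two blocks $\GL_k(K)$, formula \eqref{eq:c} reads
\[
c_m(\Pi)\doteq\langle\dot w\one_\nu w,\one_{\nu^*}w\rangle,
\]
where both idempotents now belong to the upper left block.

Put $h=\left(\begin{smallmatrix}0&I_{n-k}\\I_k&0\end{smallmatrix}\right)$, and let $\eta$ be $\nu$ or $\nu^*$. By Lemma \ref{lem:uniq}, the vectors $\one_\eta w$ and $\sum_xu(x)\one_\eta h^{-1}w$ are proportional. Pairing both with $w$ and using \eqref{eq:RS} gives
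\[
\one_\eta w\doteq\gamma_K(\Pi,\eta)\sum_xu(x)\one_\eta h^{-1}w .
\]
Substitute this twice. The matrix $h$ sends the $(k+1)$-st basis vector to the first, while $u(x)$, $\GL_k$ and $\dot w$ fix the $(k+1)$-st basis vector. So the remaining inner product involves $J_\Pi$ only on the stabilizer of the first basis vector. There $J_\Pi$ equals $\psi$ on $U$ and vanishes elsewhere, by the transpose of Lemma \ref{lem:mir}. Hence
\begin{equation}\label{eq:split}
c_m(\Pi)\doteq\gamma_K(\Pi,\nu)\,\overline{\gamma_K(\Pi,\nu^*)}.
\end{equation}

\noindent\textbf{Step 3: descent up to sign.}
Fix a maximal torus $T\subset A^\times$ of $G_n$ and an element $\beta\in\nu$. For a character $\theta$ of $T(F_m)$, write $c_m(\theta)$ for the value of $c_m$ at the support $s(\theta)$. Put $B=A\otimes_EE_k$ and
\[
\Gamma_m(\theta)=\theta(-1)^kq^{-mnk}\sum_{x\in(B\otimes F_m)^\times}\theta(y^\dagger/y)\,\beta(Nx)\,\psi(x),
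\]
where $y$ is the norm of $x$ to $A\otimes F_m$ and $Nx$ is its norm to $E_k$. Up to signs independent of $\theta$, we have $\Gamma_1(\theta)=\theta(-1)^k\gamma(s(\theta),\nu)$, and for even $m$ the sum $\Gamma_m(\theta)$ is the right side of \eqref{eq:split}. In the latter case $\theta(-1)^k$ cancels the sign arising from conjugating the Gauss sums. Define
\[
\zeta_m(\theta)=c_m(\theta)\,\overline{\Gamma_m(\theta)}\;\overline{c_m(1)}\,\Gamma_m(1).
\]
Then $|\zeta_m|\le1$ and $\zeta_m(1)=1$. For disjoint $\theta$ we have $|\zeta_m(\theta)|=1$, and $\zeta_m(\theta)=1$ if $m$ is even.

By \eqref{eq:c}, \eqref{eq:bessel}, (G1) and (G2), we can write
\begin{equation}\label{eq:Z}
\zeta_m(\theta)=\sum_{t\in T(F_m)}Z_m(t)\theta(t),
\end{equation}
where $Z_m$ takes values in $\calO$ and is a trace sequence times a trace function on $T$. The scalars in (G1) and the sign of $R_T\theta$ cancel against $\overline{c_m(1)}$.

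Let $\theta_0$ be a disjoint character of $T(F)$, and pull it back to $T(F_m)$ by the norm. The trace sequence $\zeta_m(\theta_0)$ has modulus $1$ and equals $1$ for even $m$. By Lemma \ref{lem:trace} it is $\zeta^m$, where $\zeta=\pm1$.

\smallskip\noindent\textbf{Step 4: the sign.}
The averages $a_m=\EE_\theta\zeta_m(\theta)=Z_m(1)$ form a trace sequence bounded by $1$. The proportion of disjoint $\theta$ tends to $1$, so $a_m\to1$ along even $m$. By Lemma \ref{lem:trace}, $|a_m|\to1$ along all $m$.

Let $m$ be a large prime. Let $\Xi_m$ be the group of characters of $T(F_m)$ whose order is prime to $2$ and to the orders of $\theta_0$ and $\beta$. Its index is bounded independently of $m$. All characters in $\Xi_m$ and in $\theta_0\Xi_m$ are disjoint. By Step 3 with base field $F_m$, the function $\zeta_m$ takes the values $\pm1$ on them.

By \eqref{eq:Z}, multiplying $\theta$ by a character of $\ell$-power order does not change $\zeta_m(\theta)$ modulo a prime of $\calO$ above $\ell$. The relevant primes $\ell$ are odd. So $\zeta_m$ equals $1$ on $\Xi_m$ and equals $\zeta$ on $\theta_0\Xi_m$. If $\zeta=-1$, then $|a_m|$ stays bounded away from $1$, a contradiction. Hence $\zeta=1$. The character $\theta=1$ gives the Steinberg representation for every $T$, so the resulting constant $C_\nu$ does not depend on $T$.
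\end{proof}

\subsection{Arbitrary vectors}\label{ss:doubling}

\subsubsection{Speh representations}
Fix $t\ge1$ and a color $\nu$ of degree $k$. Let $\Delta$ be the representation of $\GL_{kt}(E)$ whose label is $(t)$ on $\nu$. It has a $(N_{k,t},\psi)$-eigenvector $w_\Delta$, unique up to scalars, on which $\diag(g,\dots,g)$ acts by $\omega_\nu(\det g)$. This theorem of Carmon holds for the Speh representation of any generic representation \cite{CZ24}, hence over every $F_m$. The highest derivative of $\Delta$ has order $k$, that is, $(\Phi^-)^k\Delta=0$ \cite{Zel81}.

\begin{lemma}\label{lem:vanish}
Let $\Lambda=E^{kt}$ be graded, and let $X$ be an endomorphism of degree one. Let $N$ be the unipotent radical of the stabilizer of the associated increasing flag. If $X^kv\ne0$ for some $v$ in the first nonzero piece, then the character $u\mapsto\psi(\tr Xu)$ of $N$ does not occur in $\Delta$.
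\end{lemma}
\begin{proof}
Suppose that $x_1\neq0$ is an eigenvector, and put $v_1=v$. Given $v_1,\dots,v_j$ and $x_j$, decompose $x_j$ under the abelian group
\[
\mathcal A_j=\{1+v_j\otimes\varphi:\varphi(v_1)=\dots=\varphi(v_j)=0\},
\]
and let $x_{j+1}$ be a nonzero component. Its character is $\psi(\varphi(v_{j+1}))$ for some vector $v_{j+1}$.

Inductively, $x_j$ is an eigenvector for $\mathcal A_1,\dots,\mathcal A_{j-1}$ and for the elements of $N$ fixing $v_1,\dots,v_j$. The latter include $\mathcal A_j\cap N$, so $v_{j+1}$ has leading term $X^jv$. After $k$ steps we obtain a nonzero vector in $(\Phi^-)^k\Delta$, formed for the transposed mirabolic subgroup. This is impossible.
\end{proof}

\subsubsection{The doubling construction}
Consider the Hermitian space
\[
L_1\oplus\dots\oplus L_{k-1}\oplus(W'\oplus W)\oplus L_{k-1}'\oplus\dots\oplus L_1',
\]
graded in this order. All summands are copies of $E^t$. The spaces $L_i$ and $L_i'$ are isotropic and in duality, and $W'$ is $W$ with the opposite form. Let $\tilde G\cong G_{2kt}$ be its isometry group, and let $G=G_t$ act on $W$.

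Let $X$ be the skew-adjoint map that kills $W$ and is given by identity maps $L_1\to\dots\to L_{k-1}\to W'$, followed by isomorphisms $W'\to L'_{k-1}\to\dots\to L'_1$. Let $R\subset\tilde G$ be the unipotent radical of the stabilizer of the increasing flag. For $u\in R$ we have $\tr Xu\in F$, and applying the character $\psi$ of $F$ defines a character $\psi_R$. The group $G$ preserves $(R,\psi_R)$.

Realize the Siegel-induced representation $I(\Delta)$ of $\tilde G$ as the span of symbols $l\otimes v$. Here $l$ is an ordered basis of a Lagrangian, $v\in\Delta$, and $la\otimes v=l\otimes\Delta(a)v$. Put $\Delta^*(a)=\Delta(\bar a^{-\mathsf T})$; this is the Speh representation of $\nu^*$. Write $l'^\dagger l$ for the Gram matrix, and define $M\colon I(\Delta)\to I(\Delta^*)$ by
\begin{equation}\label{eq:M}
\langle M(l\otimes v),l'\otimes v'\rangle=q^{-k^2t^2/2}\langle\Delta(l'^\dagger l)v,v'\rangle ,
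\end{equation}
with $\Delta$ extended by zero to singular matrices. By the Mackey formula, $I$ is fully faithful on representations whose support involves only $\nu$. So $I(\Delta)$ is irreducible, and $M$ is unitary.

Let $d$ be the standard basis of the diagonal in $W'\oplus W$, and put $l_0=(d,Xd,\dots,X^{k-1}d)$. Let $f$ be the normalization of
\[
\sum_{u\in R}\overline{\psi_R(u)}\;ul_0\otimes w_\Delta ,
\]
and define $f^*\in I(\Delta^*)$ in the same way. The vectors $gf$ $(g\in G)$ lie over distinct $R$-orbits of Lagrangians, so they are orthonormal.

\begin{lemma}\label{lem:open}
If $\pi$ has disjoint support, the $\pi$-isotypic part of $I(\Delta)^{R,\psi_R}$ lies in $\C Gf$. This holds over every $F_m$.
\end{lemma}
\begin{proof}
Each $R$-orbit contains a unique graded Lagrangian $\Lambda$. The orbit contributes only if $\psi_R$ is trivial on the pointwise stabilizer of $\Lambda$, which means that $X\Lambda\subset\Lambda$. Its contribution is then the eigenspace of $\Delta$ considered in Lemma \ref{lem:vanish}, for $X|_\Lambda$.

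The map $X^k$ is injective on each $L_i$. So Lemma \ref{lem:vanish} forces $\Lambda\cap L_i=0$ for all $i$, and $\Lambda=\Lambda_0\oplus\bigoplus L_i'$ for a Lagrangian $\Lambda_0\subset W'\oplus W$. Put $B=\Lambda_0\cap W$. If $B=0$, then $\Lambda_0$ is the graph of some $g\in G$, and the orbit contributes $\C gf$.

Suppose that $B\ne0$. Since $XB=0$, the group $1+\Hom(\Lambda_0/B,B)$ acts on the eigenspace. A nontrivial character of this group corresponds to a nonzero map $B\to\Lambda_0/B$. The map $X^{k-1}$ is injective on $\Lambda_0/B$. So such a character is excluded by Lemma \ref{lem:vanish}, applied to the flag refined by $B$.

The eigenspace therefore lies in the Jacquet module of $\Delta$ for $B$. The stabilizer of $\Lambda$ in $G$ is $\GL(B)$ times the unipotent radical of the parabolic subgroup stabilizing $B$, and this radical acts trivially on the eigenspace. Hence all representations of $G$ coming from these orbits have support meeting $\nu\cup\nu^*$. For even $m$, apply the same argument to the two components of each module over $F_m\times F_m$.
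\end{proof}

\begin{theorem}\label{thm:doubling}
Assume that $k>t$ and that $k$ is prime to $|G|$. For $\pi$-isotypic $h\in\C G$,
\[
M(hf)=\pm C'_\nu\,\overline{\gamma(\pi,\nu)}\;hf^*,
\]
where $|C'_\nu|=1$ and $C'_\nu$ does not depend on $\pi$. The sign may depend on $\pi$ and $\nu$.
\end{theorem}
\begin{proof}
Put $\kappa(g)=\langle Mf,gf^*\rangle$. If $g\in G$ acts simultaneously on all summands, it multiplies both $f$ and $f^*$ by $\omega_\nu(\det g)$. So $\kappa$ is a class function. Let $c(\pi)$ be the scalar by which $\sum\kappa(g)g$ acts on $\pi$. Since $k>t$, every $\pi$ has disjoint support. Lemma \ref{lem:open} for $\Delta^*$ gives $M(hf)=c(\pi)hf^*$. In particular $|c_m(\pi)|=1$ for all $m$.

\smallskip\noindent\textbf{Step 1: the split case.}
Let $2k$ divide $m$, and put $K=F_m$. We write $\doteq$ for equality up to a factor independent of $\pi$. Now $\Delta$ is induced from $k$ characters of $\GL_t$, indexed by the elements $\beta\in\nu$.

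First consider the construction for one such character, that is, with $k=1$. By \eqref{eq:M},
\[
\kappa(g)\doteq\beta^{-1}(\det g)\,\xi(\det(1-g)),\qquad\xi=\beta/\beta^*\ne1 .
\]
For every matrix $a$ we have $\xi(\det a)\doteq\sum_z\xi^{-1}(\det z)\psi(\tr za)$. Kondo's formula \cite{Kon63} states that $\sum_x\psi(\tr x)x$ acts on an irreducible representation $\sigma$ of $\GL_t(K)$ by $(-1)^t|K|^{t^2/2}\gamma_K(\{1\},\sigma)$. Substituting $x=zg$ and applying this formula twice, we find that the eigenvalue is $\doteq\gamma_K(\pi,\beta^*)\overline{\gamma_K(\pi,\beta)}$.

For general $k$, induction in stages expresses $I(\Delta)$ as induced from the stabilizer of $L_1'\subset L_1'\oplus L_2'\subset\cdots$, with an inner representation $I(\beta)$ of the isometry group of $W'\oplus W$. The map $v\mapsto\sum_u\overline{\psi_R(u)}uv$ embeds $I(\beta)$ in $I(\Delta)^{R,\psi_R}$. It commutes with $G$ and with the inner intertwining operator. It sends the inner vector $f$ to an eigenvector lying over the orbit of $l_0$, hence to a multiple of $f$.

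Intertwining operators that permute the $k$ characters preserve the line through $w_\Delta$, so they send $f$ to a multiple of $f$. By Schur's lemma, $M$ is proportional to a product of such operators and of $k$ inner operators. Therefore
\[
c_m(\pi)\doteq\gamma_K(\pi,\nu^*)\,\overline{\gamma_K(\pi,\nu)}\doteq\overline{\gamma(\pi,\nu)}^{\,m}.
\]
For the last step we used $s(\pi)^*=s(\pi)$, and $\omega_{s(\pi)}(-1)=1$ by \eqref{eq:central}.

\smallskip\noindent\textbf{Step 2: descent.}
We can take $w_{\Delta^*}=\Delta(a_0)w_\Delta$ for a fixed signed block permutation matrix $a_0$. The coefficient $\langle\Delta(a)w_\Delta,w_\Delta\rangle$ is an average of $\bar\psi\chi_\Delta$ as in \eqref{eq:bessel}. By \eqref{eq:M} and (G1), $\kappa$ takes values in $\calO$, and $\kappa_m$ is a trace function up to a scalar of modulus $1$. Moreover
\[
c(\pi)\chi_\pi(u_\lambda)=\sum_g\kappa(g)\chi_\pi(gu_\lambda),
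\]
with $u_\lambda$ as in \eqref{eq:unip}. Multiplying by $\overline{\chi_\pi(u_\lambda)}\,q^{-2mn(\lambda)}$ removes the factor on the left, and also the scalar in (G1). Writing $1$ for the trivial representation of $G$, we conclude that
\[
c_m(\pi)\,\overline{c_m(1)}\,\big(\gamma(\pi,\nu)/\gamma(1,\nu)\big)^m
\]
is a trace sequence of modulus $1$. By Step 1 and Lemma \ref{lem:trace}, it equals $\zeta(\pi)^m$ with $\zeta(\pi)^{2k}=1$.

Let $\ell\ne p$ divide $|G|$, and let $\pi,\pi'$ lie in the same $\ell$-block. Then $c(\pi)\equiv c(\pi')$ modulo a prime above $\ell$. Their supports have the same $\ell'$-part \cite{BM89}, so their Gauss sums are congruent as well. Since $\ell\nmid k$, it follows that $\zeta(\pi)^2=\zeta(\pi')^2$. By \cite{DaL22}, the ring $\calO G$ has no nontrivial central idempotent. Hence any two irreducible representations are linked by a chain of such blocks, and $\zeta(\pi)^2=\zeta(1)^2=1$.
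\end{proof}

\section{Circuits for the intertwining operators}\label{sec:Y}

\begin{theorem}\label{thm:Y}
There is an absolute constant $D$ with the following property. For every $r$ there is a circuit $\calY_r$ of size $\mathrm{poly}(r,\log q)$ which, controlled by a color $\nu$ of degree $k\le r$ with $Q^k\ge D$, implements $c_\nu y_\nu$ on $\C G_{2k}$, where $|c_\nu|\ge1/2$.
\end{theorem}

By (Q1) and (Q2), we can then apply $y_\nu$ in any representation, to any precision, up to an unknown phase depending on $\nu$. Conjugating by $a\mapsto a^*$ gives right multiplication by $y_\nu^*$, which is the operator of Theorem \ref{intro2}.

We choose $D$ large, and then $r_0$ large in terms of $D$. The finitely many pairs $(q,r)$ with $q<D$ and $r<r_0$ are treated by fixed circuits. We exclude them from now on.

\subsection{Degree one}
Let $\nu=\{\beta\}$, and use \S\ref{ss:doubling} with $k=t=1$. The vectors $gf$ form a basis of $I(\beta)=\C G_2e_\nu$. By \eqref{eq:M}, the operator $M$ is convolution with $q^{-1/2}\beta(g^{-1}-1)$ on the cyclic group $G_1$. Substitute $x=(1-g^{-1})^{-1}$. The eigenvalue at a character $\theta$ becomes
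\[
\theta(-1)\beta(-1)q^{-1/2}\sum_{x+\bar x=1}\xi(x),\qquad\xi(x)=\theta(x/\bar x)/\beta(x).
\]
As $\xi|_{F^\times}\ne1$, the sum is the quotient of the Gauss sums of $\xi$ and $\xi|_{F^\times}$. So $M$ is efficient. It is right multiplication by a unimodular multiple of $y_\nu^*$, which settles this case.

\subsection{Identifying a generic representation}\label{ss:learn}
Let $\nu$ have degree $r\ge2$, and put $n=2r+1$. Assume that the circuits $\calY_{r'}$ have been constructed for $r'\le r/2$. Let $w$ be a $\mu$-isotypic Whittaker vector in a representation of $G_n$.

\subsubsection{The oracle}
Let $\eta$ be a color of degree $k\le r/2$ with $Q^k\ge D$. Prepare $\phi_\eta$ from $b_\eta$, using Lemma \ref{lem:GL}(3). Insert it, apply $y_\eta$, and extract. Insert the extracted register on a Whittaker vector of the Steinberg representation $\mathrm{St}$, apply $y_\eta^*$, and extract again. Such a Whittaker vector is the function $\bar\psi$ on the open cell of the flag variety. Finally, undo the preparation of $\phi_\eta$, act on $w$ by the scalar $(-1)^k$, and multiply by $\gamma(\mathrm{St},\eta)$.

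Suppose that $\eta$ is not contained in $s(\mu)$. By Theorem \ref{thm:whit}, this procedure multiplies by $\gamma(\mu,\eta)$ and restores all registers, since $C_\eta$ and the unknown phase cancel. The central character is available by \eqref{eq:central}.

\subsubsection{Two sets of supports}
Let $\calS$ be the set of $D$-regular supports of size $2r$ over $E$ whose orbits are all colors of degree at most $r/2$. Let $\calG$ be the set of supports for $G_n$ that are $D$-regular over $E$ and do not contain $\nu$. Let $\delta(\mu)$ be the $\pp$-measure of the set of members of $\calS$ that meet $s(\mu)$.

\begin{lemma}\label{lem:count}
We have $\pp(\calS),\pp(\calG)\ge\rho$, where $\rho=c_0/\log D$ and $c_0>0$ is absolute. Moreover $\delta(\mu)=O(1/D)$ for $\mu\in\calG$, and $\sum_\mu\pp(\mu)\delta(\mu)=O(1/D)$.
\end{lemma}
\begin{proof}
Put $d_0=\lceil\log_qD\rceil$. For $\calS$, consider the permutations of $2r$ letters whose cycle lengths lie in $[d_0,r/2]$, each occurring at most eight times. For $\calG$, consider the permutations of $n$ letters whose cycle lengths are distinct and at least $d_0$.

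The numbers of cycles of fixed lengths $d$ tend to independent Poisson variables with means $1/d$. They are asymptotically independent of the longest cycle, whose relative length has the Dickman limit law \cite{ABT03}. The probability that some length greater than $b$ is repeated is $O(1/b)$. So for fixed $d_0$, both proportions have lower limit at least $c/d_0$ as $r\to\infty$, with $c>0$ absolute. If $q\ge D$, then $d_0=1$ and both proportions are positive for every $r\ge2$. If $q<D$, then $r\ge r_0$. In either case they are at least $c'/d_0$.

Given such a permutation, a random character of the torus has support in $\calS$, respectively $\calG$, with probability $1-O(\sum_{d\ge d_0}q^{-d/2})\ge1/2$. This proves the first claim.

Adjoining a new color of degree $k$ divides $\pp$ by $Q^k-1$. Hence $\delta(\mu)\le\sum(Q^k-1)^{-1}$, summed over the colors in $s(\mu)$ with $Q^k\ge D$. This is $O(1/D)$ for $\mu\in\calG$.

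For the average, note that colors come only from cycles of even length $2e$. Such a cycle gives a uniformly random character of $E_e^\times$. Its expected contribution is at most $2e/(Q^e-1)$, and is zero if $Q^e<D$. The expected number of these cycles is at most $1/(2e)$. Summing over $e$ gives $O(1/D)$.
\end{proof}

\subsubsection{The algorithm}
Run the circuit of Proposition \ref{prop:decode} with the set $\calS$, repeating it $O(\rho^{-2}\log(1/\rho))$ times. Test each output lying in $\calG$ by Lemma \ref{lem:test} with $k=\lfloor r/2\rfloor$. Here $Q^k\ge D$ and $nq^{-k}=O(1/D)$. Return an accepted output if there is one, and reject otherwise. The oracle for a member of $\calS$ is the product of the oracles for its colors. We apply the oracle for the $j$-th largest color to precision $\eps_0/j^2$, and the oracle in the tests to precision $\eps_0$.

Compare this with an ideal algorithm, in which the oracles are exact and the members of $\calS$ meeting $s(\mu)$ are rejected. For $\mu\in\calG$ the remaining members have measure at least $\rho/2$. With suitable numbers of repetitions, the ideal algorithm returns $s(\mu)$ if $\mu\in\calG$ and rejects otherwise, with error probability at most $(\rho/100)^2$.

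It makes $(\log D)^{O(1)}$ oracle calls. Replacing one ideal call by the actual call changes the state by $O(\delta(\mu)^{1/2}+D^{-1/2}+\eps_0)$. By Lemma \ref{lem:count}, we can fix $D$, and then $\eps_0$, so that the total change has root mean square at most $\rho/100$ when $\mu$ has law $\pp$. From now on $\rho$, $\eps_0$ and the number of calls are absolute constants.

\subsection{Proof of Theorem \ref{thm:Y}}
Put $H=G_{2r}$. Let $V=\C He_\nu$, and let $v$ be a unit vector in the line $e_\nu V$. Regard $V$ as a subspace of $\Ind_H^{G_n}V$. As $e_\nu\tau_{r+1}=\C\phi_\nu$, extraction sends $v$ to $\phi_\nu\otimes\sum_\mu w_\mu$, where $w_\mu$ is a $\mu$-isotypic Whittaker vector. We claim that
\begin{equation}\label{eq:weights}
\|w_\mu\|^2=(1-Q^{-r})\,\pp(\mu).
\end{equation}
Let $\varpi\in\C G_n\one_\mu$ act on the irreducible representation $\mu$ as the rank one projection onto $\phi_\nu\otimes w$. Then $\|w_\mu\|^2=\langle\varpi v,v\rangle$. The restriction of $\varpi$ to $H$ lies in $e_\nu\C He_\nu=\C e_\nu$. Comparing coefficients of the identity gives
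\[
\|w_\mu\|^2=\frac{|H|\dim\mu}{|G_n|\dim V}.
\]
Since $\dim V=|H|_{p'}/(Q^r-1)$ and $|G_n|_p=Q^r|H|_p$, this is \eqref{eq:weights}.

Define a circuit $\mathcal B$ as follows. Extract $\tau_{r+1}=\C\GL_r\,e_\psi$ and apply the automorphism $\iota$, which sends $\phi_\nu$ to $\phi_{\nu^*}$. Run the algorithm of \S\ref{ss:learn} coherently on the Whittaker vector. If it returns $s$, multiply by $\gamma(s,\nu)$; otherwise reject. Reverse the algorithm, insert, and act by the scalar $(-1)^r$.

Put $\one_\calG=\sum_{\mu\in\calG}\one_\mu$. For $\mu\in\calG$, Lemma \ref{lem:uniq} gives $\one_\mu v=\phi_\nu\otimes w_\mu$. By Theorem \ref{thm:whit}, \eqref{eq:weights} and the error bounds above,
\[
\|\mathcal Bv-\overline{C_\nu}\,y_\nu\one_\calG v\|\le\rho/4 .
\]
Therefore
\[
|\langle\mathcal Bv,y_\nu v\rangle|\ge(1-Q^{-r})\pp(\calG)-\rho/4\ge\rho/2 .
\]
Inducing to $G_n$, applying $\mathcal B$ and projecting back is an $H$-circuit. Compose it with $e_\nu$ and $e_{\nu^*}$, which are efficient by Lemma \ref{lem:GL}(1). By (Q2) and \eqref{eq:onedim}, the result implements a scalar multiple $ay_\nu$, regardless of the errors inside $\mathcal B$. We have shown that $|a|\ge\rho/2$. By (Q1), a constant number of uses raises $|a|$ to $1/2$.

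It remains to bound the size $S(r)$ of $\calY_r$. The $j$-th largest color in a member of $\calS$ has degree at most $2r/\max(j,4)$. Its oracle uses the corresponding circuit $O(\log(j+1))$ times. The recursive calls needed for a color of smaller degree can be served by the same list of subcircuits, with the colors as controls. Only the gates between the calls depend on the degree. Hence, for absolute constants $A_0$ and $C$,
\[
S(r)\le C(r\log q)^{A_0}+C\sum_{j=4}^{2r}\log j\cdot S(\lfloor2r/j\rfloor).
\]
Choose $A\ge A_0$ such that $C\sum_{j\ge4}(2/j)^A\log j\le1/2$. By induction, $S(r)=O(r^A(\log q)^{A_0})$. \qed

\section{Fourier sampling on unitary groups}\label{sec:main}

\subsection{Measuring the Lusztig series}
For cuspidal representations $\nu_1,\dots,\nu_t$ of $\GL_k(E)$, let $e_{\nu_1,\dots,\nu_t}\in\C\GL_{kt}(E)$ be the product of the idempotents $e_\psi\one_{\nu_i}$ on the diagonal blocks and the average over the block unitriangular group $N$. It generates the induced representation $\nu_1\times\dots\times\nu_t$.

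\begin{lemma}\label{lem:cross}
Let $\nu$ be a color with $Q^k\ge D$. A unitary intertwiner $\C\GL_{2k}e_{\nu,\nu^*}\to\C\GL_{2k}e_{\nu^*,\nu}$ can be implemented efficiently.
\end{lemma}
\begin{proof}
Both representations are irreducible. The Whittaker vector of the first is supported on the open cell. Its value at $u\sigma\diag(g_1,g_2)u'$ is proportional to $\overline{\psi(u)J_\nu(g_1)J_{\nu^*}(g_2)}$, where $\sigma$ is the block swap and $u,u'\in N$. Exchanging $g_1$ and $g_2$ gives the Whittaker vector of the second.

Project onto the first representation, extract $\tau_{2k}$ on the left, make this exchange, and insert. This implements a unitary intertwiner composed with the projection onto $\tau_{2k}$. Average over conjugation by left translations. The result is the intertwiner times $\dim\tau_{2k}/\dim(\nu\times\nu^*)\ge1/2$. Now apply (Q1).
\end{proof}

\begin{proposition}\label{prop:series}
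An efficient $G_t$-circuit outputs $s(\pi)$ on every $\pi$-isotypic vector.
\end{proposition}
\begin{proof}
Choose a prime $\ell\ge2t$ that does not divide $|G_t|$ and exceeds a large absolute constant. Since $|G_t|$ has $O(t^2\log q)$ prime divisors, $\ell$ can be taken polynomial in $t\log q$. Put $k=\ell^3$. Let $\nu$ be a color of degree $k$, held in a control register. We use the notation of \S\ref{ss:doubling}.

\smallskip\noindent\textbf{Step 1: preparing $w_\Delta$.}
Put $e=e_{\nu,\dots,\nu}$. The algebra $e\,\C\GL_{kt}\,e$ is the Hecke algebra of $\mathfrak S_t$ with parameter $Q^k$, and $\Delta$ corresponds to its index character \cite{HL80}. In particular $\Delta$ occurs once in $\C\GL_{kt}e$.

The standard basis element $T_{w_0}$ is proportional to the function $\prod_i\overline{J_\nu(g_i)}$ on the open cell. So its normalization can be prepared from $t$ copies of $b_\nu$. Its component in $\Delta$ has squared norm
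\[
Q^{k\,\mathrm{length}(w_0)}\Big/\sum_{w\in\mathfrak S_t}Q^{k\,\mathrm{length}(w)}\ge1-tQ^{-k}.
\]
Apply a random left translation and extract $\tau_{k,t}$. On $\Delta$ this succeeds with probability $\dim\tau_{k,t}/\dim\Delta$. With $a=t^2\binom k2$, we have
\[
\dim\tau_{k,t}=Q^a\prod_{i\le(k-1)t}(1-Q^{-i}),\qquad
\dim\Delta=\frac{\prod_{i\le kt}(Q^i-1)}{\prod_{j\le t}(Q^{kj}-1)}\le Q^a .
\]
So the probability exceeds $1/2$. By (Q1) we obtain $w_\Delta$ tensored with an auxiliary state, with error $O(t^{1/2}q^{-k})$.

\smallskip\noindent\textbf{Step 2: applying $M$.}
Realize $I(\Delta)\subset I(\nu\times\dots\times\nu)$ inside $\C\tilde G$. Choose $x_0\in\tilde G$ carrying the standard Lagrangian basis to $l_0$. The products $gux_0x$ are distinct, where $g\in G$, $u$ runs over $R$ modulo the stabilizer of the span of $l_0$, and $x$ runs over the Siegel parabolic subgroup. The factors can be recovered by linear algebra. So $h\otimes w_\Delta\mapsto hf$ is implemented by an efficient isometry independent of $\nu$.

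Use Theorem \ref{thm:Y} on the right to turn the last factor $\nu$ into $\nu^*$. Move this factor past the remaining factors $\nu$ by Lemma \ref{lem:cross}, and repeat. Each step is right multiplication by an element of the group algebra of a subgroup, so (Q2) applies. We obtain a unitary isomorphism
\[
I(\nu\times\dots\times\nu)\to I(\nu^*\times\dots\times\nu^*).
\]
The representation $I(\Delta^*)$ occurs once in the target. So this isomorphism restricts to $M$ on $I(\Delta)$, up to a phase depending only on $\nu$.

Let $h$ be a copy of the input. By Theorem \ref{thm:doubling}, we can map $h\otimes w_\Delta$ to $\pm\overline{\gamma(\pi,\nu)}\,h\otimes w_{\Delta^*}$, up to a phase independent of $\pi$. Apply the inverse of this map with the constant function in place of $h$, and undo Step 1. The unknown phase cancels. After correcting by a known Gauss sum, we have multiplied by $\pm\overline{\gamma(\pi,\nu)}$. Doing this twice removes the sign.

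\smallskip\noindent\textbf{Step 3: decoding.}
Put $K=E_{\ell^2}$ and
\[
s=2s(\pi)+(\ell+1-2t)\{1\}.
\]
Lemma \ref{lem:GL}(2) applies to $\GL_\ell(K)$ and $\GL_{\ell+1}(K)$. Let $\calS$ be the set of $K$-orbits $\eta$ of size $\ell$ contained in a color $\nu$ of degree $k$. Then $\pp(\calS)\ge1/(2\ell)$. For $\beta\in\eta$ we have
\[
\gamma_K(s,\eta)=\gamma_{E_k}(s,\beta)=\gamma(s,\nu),
\]
so Step 2 supplies the oracle. The central character of $s$ over $K$ is obtained from \eqref{eq:central} by composing with the norm and squaring.

Run Proposition \ref{prop:decode} $O(\ell^2)$ times, and test the outputs by Lemma \ref{lem:test}. The errors from Step 1 add up to $\ell^{O(1)}q^{-k}$. So we find $s$, and hence $s(\pi)$, with probability at least $2/3$. Finally apply (Q3).
\end{proof}

\subsection{A branching rule}
For a label $\bl$, let $\bl^-$ be obtained by removing the first column of every partition. Let $r(\bl)$ be one more than the total number of boxes removed.

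\begin{lemma}\label{lem:branch}
Let $\pi$ be an irreducible representation of $G_m$ with label $\bl$. The label of every constituent of $\Ind_{G_m}^{G_{m+1}}\pi$ contains $\bl^-$. Every label obtained from $\bl^-$ by placing the partition $(1)$ on a $*$-orbit of size $r(\bl)$ occurs exactly once.
\end{lemma}
\begin{proof}
Let $T\subset G_{m+1}$ and $S\subset G_m$ be maximal tori. A \emph{matching} $\varphi$ pairs some cyclic factors $T_i$ of $T$ with factors of $S$ of the same cycle length, and identifies each pair by a power of $x\mapsto x^{-q}$. Let $T''$ and $S''$ be the unmatched parts, of sizes $a+1$ and $a$.

Expand $\langle\Res R_T\theta,R_S\eta\rangle$ by the Deligne--Lusztig character formula. Apply the orthogonality of Green functions to the eigenvalues different from $1$. This gives
\[
\langle\Res R_T\theta,R_S\eta\rangle=\sum_\varphi B_{T'',S''}\prod_{i\text{ matched}}\frac1{|T_i|}\sum_{1\ne x\in T_i}\theta(x)\overline{\eta(\varphi x)},
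\]
where $B_{T'',S''}=|G_a|^{-1}\sum_uQ_{T''}(u\oplus1)Q_{S''}(u)$, the $Q$'s are Green functions, and $u$ runs over the unipotent elements of $G_a$. The $i$-th factor is $1-|T_i|^{-1}$ if $\varphi$ identifies the two characters, and $-|T_i|^{-1}$ otherwise. Expanding the product, we obtain
\[
\langle\Res R_T\theta,R_S\eta\rangle=\sum_\varphi C_{T'',S''}(q),
\]
summed over the matchings that identify the characters on all matched factors. Here $C$ is a rational function of $q$ depending only on the two cycle types.

The same calculation applies to $\GL_m(F)\subset\GL_{m+1}(F)$, with a function $C'$ in place of $C$. Ennola duality gives $C(q)=(-1)^aC'(-q)$. To find $C'$, take $q$ large and take characters with disjoint supports without repetitions. By Lemma \ref{lem:uniq}, the corresponding irreducible representations have multiplicity one. Hence $C'_{T'',S''}=\sgn(T'')\sgn(S'')$.

Under the characteristic map this says that
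\[
\langle\Res x,y\rangle=\sum(-1)^{\deg y_{(2)}}\langle x_{(1)},y_{(1)}\rangle\sgn(x_{(2)})\sgn(y_{(2)}).
\]
Here the power sums are primitive for the coproduct, and $\sgn$ is the ring homomorphism with $p_j(O)\mapsto(-1)^{j|O|-1}$. It sends the Schur function of a column to $\pm1$ and kills all other Schur functions.

By Pieri's rule, the multiplicity of a label $\boldsymbol\mu$ in $\Ind\pi$ is therefore a sum of signs. The sum is indexed by the labels $\boldsymbol\kappa$ such that all $\bl(\alpha)/\boldsymbol\kappa(\alpha)$ and $\boldsymbol\mu(\alpha)/\boldsymbol\kappa(\alpha)$ are vertical strips. Every such $\boldsymbol\kappa$ contains $\bl^-$. For the labels in the second assertion, $\boldsymbol\kappa=\bl^-$ is the only choice, since an orbit of size $r(\bl)$ cannot occur in $s(\pi)$.
\end{proof}

\begin{lemma}\label{lem:prob}
Assume that $r=r(\bl)\ge3$. Let $v$ be a $\pi$-isotypic unit vector in $\C G_m\subset\C G_{m+1}$. The representations in the second assertion of Lemma \ref{lem:branch} have total weight at least $(2m)^{-O(1)}$ in $v$.
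\end{lemma}
\begin{proof}
For such a representation $\mu$, formula \eqref{eq:degree} gives
\[
\|\one_\mu v\|^2=\frac{|G_m|\dim\mu}{|G_{m+1}|\dim\pi}=\frac1{q^r-(-1)^r}\prod_O\prod_h\big(1-(-q)^{-|O|h}\big).
\]
Here $h$ runs over the hook lengths in the first column of $\bl(O)$, which are distinct. So the inner product is at least $\exp(-4q^{-|O|})$. There are at most $2q^d/d$ orbits of size $d$, so the double product is at least $(em)^{-8}$. For $r\ge3$ the number of $*$-orbits of size $r$ is at least $cq^r/r$, with $c>0$ absolute. As $r\le m+1$, the lemma follows.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
There is a $G_n$-circuit of size $\mathrm{poly}(n,\log q,\log(1/\eps))$ that implements $v\mapsto\sum_\pi\one_\pi v\otimes|\bl_\pi\rangle$ with error at most $\eps$ in operator norm.
\end{theorem}
\begin{proof}
By (Q3), it suffices to find $\bl=\bl_\pi$ with probability at least $2/3$ from a $\pi$-isotypic vector. First compute $s(\pi)$ by Proposition \ref{prop:series}. Make polynomially many copies, regard them as vectors in $\C G_{n+1}$, and measure their supports. Keep a register whose support has the largest $*$-orbit not occurring in $s(\pi)$.

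By Lemma \ref{lem:branch}, a new orbit has size at most $r(\bl)$. If equality holds, the register is isotypic, and its label is $\bl^-$ together with that orbit. If $r(\bl)\ge3$, Lemma \ref{lem:prob} shows that equality is attained except with exponentially small probability. So if no new orbit of size at least three appears, we conclude that $r(\bl)=2$. In that case $\bl$ is a single row and is determined by $s(\pi)$.

Otherwise repeat the procedure with the retained register, for $n$ rounds in all. The ranks stay at most $2n$. Each new orbit is larger than all earlier ones, so no element of $s(\pi)$ is added back. In round $j$, the multiplicity of $\alpha\in s(\pi)$ drops by the length of the $j$-th column of $\bl(\alpha)$. These numbers determine $\bl$.
\end{proof}

\subsection{Applications}
The following consequences are obtained as for the symmetric groups \cite{Har05,BCG24}.

\begin{corollary}
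\begin{enumerate}
\item If $\varphi$ is an efficiently computable real function of the label, the central unitary $\sum_\pi e^{i\varphi(\bl_\pi)}\one_\pi$ has an efficient circuit on $\C G_n$.
\item Given $n$ in unary, $q$ in binary and three labels, the problem of deciding whether $\pi_1\otimes\pi_2\otimes\pi_3$ has a nonzero $G_n$-invariant vector lies in $\mathsf{QMA}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), compute the label, apply the phase, and uncompute. For (2), the witness is a vector in $(\C G_n)^{\otimes3}$. The verifier measures the three labels and tests invariance under the diagonal action. These projections commute, and their product is nonzero exactly when an invariant vector exists.
\end{proof}

\begin{thebibliography}{CFGK19}

\bibitem[ABT03]{ABT03} R.~Arratia, A.~D.~Barbour, and S.~Tavar\'e. \emph{Logarithmic Combinatorial Structures: A Probabilistic Approach}. European Mathematical Society, 2003.

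\bibitem[Bea97]{Bea97} R.~Beals. Quantum computation of Fourier transforms over symmetric groups. In \emph{Proc. 29th STOC}, 48--53, 1997.

\bibitem[BCG+24]{BCG24} S.~Bravyi, A.~Chowdhury, D.~Gosset, V.~Havl\'i\v cek, and G.~Zhu. Quantum complexity of the Kronecker coefficients. \emph{PRX Quantum}, 5:010329, 2024.

\bibitem[BM89]{BM89} M.~Brou\'e and J.~Michel. Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini. \emph{J. Reine Angew. Math.}, 395:56--67, 1989.

\bibitem[BPS+26]{BPS26} C.~Bruinsma, P.~M.~Posta, J.~Stokvis, D.~Grinko, and M.~Ozols. Quantum Fourier transform toolbox. arXiv:2608.28573.

\bibitem[Cai21]{Cai21} Y.~Cai. Twisted doubling integrals for classical groups. arXiv:1908.10298.

\bibitem[CFGK19]{CFGK19} Y.~Cai, S.~Friedberg, D.~Ginzburg, and E.~Kaplan. Doubling constructions and tensor product $L$-functions: the linear case. \emph{Invent. Math.}, 217:985--1068, 2019.

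\bibitem[CZ24]{CZ24} O.~Carmon and E.~Zelingher. On Ginzburg--Kaplan gamma factors and Bessel--Speh functions for finite general linear groups. arXiv:2406.14262.

\bibitem[CvD10]{CvD10} A.~M.~Childs and W.~van Dam. Quantum algorithms for algebraic problems. \emph{Rev. Mod. Phys.}, 82:1--52, 2010.

\bibitem[DaL22]{DaL22} J.-F.~Dat and T.~Lanard. Depth zero representations over $\overline{\mathbb Z}[1/p]$. arXiv:2202.03982.

\bibitem[DL76]{DL76} P.~Deligne and G.~Lusztig. Representations of reductive groups over finite fields. \emph{Ann. of Math. (2)}, 103:103--161, 1976.

\bibitem[GSLW19]{GSLW19} A.~Gily\'en, Y.~Su, G.~H.~Low, and N.~Wiebe. Quantum singular value transformation and beyond. In \emph{Proc. 51st STOC}, 193--204, 2019.

\bibitem[GZ26]{GZ26} J.~Girsch and E.~Zelingher. On classical doubling method gamma factors for certain depth zero representations. arXiv:2604.24713.

\bibitem[Gre55]{Gre55} J.~A.~Green. The characters of the finite general linear groups. \emph{Trans. Amer. Math. Soc.}, 80:402--447, 1955.

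\bibitem[Har05]{Har05} A.~W.~Harrow. \emph{Applications of coherent classical communication and the Schur transform to quantum information theory}. PhD thesis, MIT, 2005.

\bibitem[HL80]{HL80} R.~B.~Howlett and G.~I.~Lehrer. Induced cuspidal representations and generalised Hecke rings. \emph{Invent. Math.}, 58:37--64, 1980.

\bibitem[HLS26]{HLS26} X.~Huang, P.~Li, and Y.~Shen. Big categorification on towers of classical groups and wreath product groups. arXiv preprint, 2026.

\bibitem[JPSS83]{JPSS83} H.~Jacquet, I.~I.~Piatetski-Shapiro, and J.~A.~Shalika. Rankin--Selberg convolutions. \emph{Amer. J. Math.}, 105:367--464, 1983.

\bibitem[Kat90]{Kat90} N.~M.~Katz. \emph{Exponential Sums and Differential Equations}. Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem[Kaw85]{Kaw85} N.~Kawanaka. Generalized Gelfand--Graev representations and Ennola duality. \emph{Adv. Stud. Pure Math.}, 6:175--206, 1985.

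\bibitem[Kon63]{Kon63} T.~Kondo. On Gaussian sums attached to the general linear groups over finite fields. \emph{J. Math. Soc. Japan}, 15:244--255, 1963.

\bibitem[LL19]{LL19} G.~Laumon and E.~Letellier. Notes on a conjecture of Braverman--Kazhdan. arXiv:1906.07476.

\bibitem[LZ22]{LZ22} B.~Liu and Q.~Zhang. Gamma factors and converse theorems for classical groups over finite fields. \emph{J. Number Theory}, 234:285--332, 2022.

\bibitem[Lus90]{Lus90} G.~Lusztig. Green functions and character sheaves. \emph{Ann. of Math. (2)}, 131:355--408, 1990.

\bibitem[LS77]{LS77} G.~Lusztig and B.~Srinivasan. The characters of the finite unitary groups. \emph{J. Algebra}, 49:167--171, 1977.

\bibitem[MRR06]{MRR06} C.~Moore, D.~Rockmore, and A.~Russell. Generic quantum Fourier transforms. \emph{ACM Trans. Algorithms}, 2:707--723, 2006.

\bibitem[Nie14]{Nie14} C.~Nien. A proof of the finite field analogue of Jacquet's conjecture. \emph{Amer. J. Math.}, 136:653--674, 2014.

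\bibitem[QFT26]{QFT26} \emph{Quantum Fourier transforms over unitary groups}. arXiv:2612.37677.

\bibitem[Sho95]{Sho95} T.~Shoji. Character sheaves and almost characters of reductive groups, I, II. \emph{Adv. Math.}, 111:244--354, 1995.

\bibitem[Shor97]{Shor97} P.~W.~Shor. Polynomial-time algorithms for prime factorization and discrete logarithms on a quantum computer. \emph{SIAM J. Comput.}, 26:1484--1509, 1997.

\bibitem[SZ23]{SZ23} D.~Soudry and E.~Zelingher. On gamma factors for representations of finite general linear groups. \emph{Essential Number Theory}, 2:45--82, 2023.

\bibitem[TV07]{TV07} N.~Thiem and C.~R.~Vinroot. On the characteristic map of finite unitary groups. \emph{Adv. Math.}, 210:707--732, 2007.

\bibitem[vDS02]{vDS02} W.~van Dam and G.~Seroussi. Efficient quantum algorithms for estimating Gauss sums. arXiv:quant-ph/0207131.

\bibitem[YZ25]{YZ25} C.~Yost-Wolff and E.~Zelingher. On Jacobi sums arising from the classical doubling method. arXiv:2512.06588.

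\bibitem[Zel81]{Zel81} A.~V.~Zelevinsky. \emph{Representations of Finite Classical Groups: A Hopf Algebra Approach}. Lecture Notes in Math. 869, Springer, 1981.

\bibitem[Zlg23]{Zlg23} E.~Zelingher. On values of the Bessel function for generic representations of finite general linear groups. arXiv:2211.03678.

\end{thebibliography}
\end{document}
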